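\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathcal{W}_{\varepsilon}}
\newcommand{\W}{W^{s,p}(\mathbb{R}^{N})}
\newcommand{\p}{p^{*}_{s}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[A short proof of multiplicity and concentration]{A short proof of multiplicity and concentration for Schr\"odinger equations with the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R11; Secondary: 35A15, 35B45, 58E05}
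\keywords{Fractional $p$-Laplacian, semiclassical states, Ljusternik-Schnirelmann category, critical growth}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ambrosio and Isernia on the number and the concentration of positive solutions of fractional $p$-Laplacian Schr\"odinger equations, with subcritical or critical growth. The proof needs no splitting lemma for the nonlinearity, no problem at infinity, no Moser or De Giorgi iteration and no H\"older theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals first with the singularly perturbed problem
\begin{equation}\label{P}
\e^{sp}(-\Delta)_{p}^{s}u+V(x)|u|^{p-2}u=f(u)\ \mbox{ in }\R^{N},\qquad u\in\W,\quad u>0\ \mbox{ in }\R^{N},
\end{equation}
with $\e>0$, $0<s<1<p<\infty$ and $N>sp$. The operator is understood in the weak sense: writing $j(t)=|t|^{p-2}t$, the action of $(-\Delta)^{s}_{p}u$ on a test function $\phi$ is
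$$
\E(u,\phi)=\iint_{\R^{2N}}\frac{j(u(x)-u(y))\,(\phi(x)-\phi(y))}{|x-y|^{N+sp}}\,dx\,dy .
$$
We put $[u]^{p}=\E(u,u)$, $\W=\{u\in L^{p}(\R^{N}):[u]<\infty\}$ and $\p=\frac{Np}{N-sp}$.

The potential $V$ is continuous, possibly unbounded, and obeys the condition of Rabinowitz \cite{Rab}:
\begin{equation*}\tag{$V$}
0<V_{0}=\inf_{\R^{N}}V<V_{\infty}=\liminf_{|x|\to\infty}V(x)\leq\infty .
\end{equation*}
The hypotheses on $f$ and on $F(t)=\int_{0}^{t}f$ are the following:
\begin{itemize}
\item[$(f_{1})$] $f:\R\to\R$ is continuous and vanishes on $(-\infty,0)$;
\item[$(f_{2})$] $f(t)=o(|t|^{p-1})$ as $t\to0$;
\item[$(f_{3})$] $f(t)=o(t^{q-1})$ as $t\to\infty$, for some $q\in(p,\p)$;
\item[$(f_{4})$] $0<\vartheta F(t)\leq tf(t)$ for all $t>0$, for some $\vartheta>p$;
\item[$(f_{5})$] $f(t)/t^{p-1}$ is (strictly) increasing on $(0,\infty)$.
\end{itemize}
By $(V)$, the set $M=\{V=V_{0}\}$ is nonempty and compact. Let $M_{\delta}=\{x:\dist(x,M)\leq\delta\}$. As usual, $\cat_{X}(Y)$ is the smallest cardinality of a cover of $Y$ by closed sets contractible in $X$. Ambrosio and Isernia proved the following result \cite[Theorem 1.1]{AI}.

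\begin{theorem}\label{thm1}
Assume $N>sp$, $(V)$ and $(f_{1})$--$(f_{5})$. For every $\delta>0$ there is $\e_{\delta}>0$ such that, for $0<\e<\e_{\delta}$, problem \eqref{P} has at least $\cat_{M_{\delta}}(M)$ solutions. They are continuous and tend to zero at infinity. If $x_{\e}$ is a global maximum point of any one of them, then $V(x_{\e})\to V_{0}$ as $\e\to0$.
\end{theorem}

Our purpose is to give a simpler proof. Like \cite{AI}, we maximize the energy along rays, following Szulkin and Weth \cite{SW}, and we compare a low sublevel set with $M$ through a barycenter map, following Benci and Cerami \cite{BC}. The analysis that supports this scheme changes in three places.

\emph{Compactness.} In \cite{AI} the Palais-Smale condition rests on splitting lemmas for $F$, $f$ and $(-\Delta)^{s}_{p}$, on a comparison with the problem at infinity if $V_{\infty}<\infty$, and on a compact embedding if $V_{\infty}=\infty$. However, only levels close to the least energy matter. There a nonzero weak limit takes up almost all the energy, and the Sobolev inequality forces the small remainder to vanish (Lemma \ref{lemcomp}). This one lemma serves for the autonomous and the nonautonomous problem, whatever the value of $V_{\infty}$.

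\emph{Comparison with $M$.} An elementary two-sided inequality (Lemma \ref{lemratio}) both locates the functions of low energy near $M$ and bounds the energy of the test functions. The latter are just translates of one compactly supported function.

\emph{Pointwise information.} In \cite{AI} this comes from Moser iteration, the H\"older estimates of \cite{IMS} and the minimum principle of \cite{DPQ}. We use none of them. Boundedness, continuity, uniform decay and positivity each follow from testing with a single truncation and discarding part of a nonnegative double integral.

\smallskip
We then turn to the critical problem
\begin{equation}\label{Pc}
\e^{sp}(-\Delta)_{p}^{s}u+V(x)|u|^{p-2}u=f(u)+|u|^{\p-2}u\ \mbox{ in }\R^{N},\qquad u\in\W,\quad u>0\ \mbox{ in }\R^{N},
\end{equation}
under the additional hypothesis
\begin{itemize}
\item[$(f'_{6})$] $f(t)\geq\lambda t^{q_{1}-1}$ for all $t>0$, for some $\lambda>0$ and $q_{1}\in(p,\p)$.
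\end{itemize}
The same argument gives \cite[Theorem 1.2]{AI}.

\begin{theorem}\label{thm2}
Assume $N\geq sp^{2}$, $(V)$, $(f_{1})$--$(f_{5})$ and $(f'_{6})$. Then the conclusions of Theorem \ref{thm1} hold for problem \eqref{Pc}.
\end{theorem}

The only new ingredient is an energy bound of Brezis-Nirenberg type \cite{BN}. As in \cite{AI}, it relies on the decay of the Sobolev extremals found by Brasco, Mosconi and Squassina \cite{BMS}. The idea of truncating the values of an extremal, instead of multiplying it by a cut-off, is taken from \cite{MPSY}; for us it is enough to subtract a constant.

Lower bounds in terms of $\cat_{M_{\delta}}(M)$ go back to Cingolani and Lazzo \cite{CL} for the Laplacian. Alves and Figueiredo \cite{AF} treated the $p$-Laplacian, and the fractional case with $p=2$ is studied in \cite{FS,SZY}. Later papers on related equations, such as \cite{AAI,A1}, follow a plan close to that of \cite{AI}, and the uniform decay of convergent sequences of solutions is the subject of \cite{A2}.

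Our pointwise arguments have several precedents. The kernel inequality \eqref{kernel} is that of Savin and Valdinoci \cite{SV}; see also \cite[Lemma 6.1]{DPV}. For linear nonlocal equations, Feulefack and Jarohs \cite{FJ} obtain boundedness from one truncation and the large mass of the kernel; see also \cite{JKW}. Lemma \ref{lembound} reaches critical growth by letting the relevant scale depend on $u(x)$, in the spirit of the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Lemma \ref{lemsmall} is a variant of the maximum principles for sets of small measure (see \cite{JW}), and our proof of positivity uses the usual mechanism of nonlocal minimum principles (see \cite{DPQ}).

Section \ref{S2} states the general results that we quote and proves two truncation lemmas. Theorem \ref{thm1} is proved in Section \ref{S3}, and Theorem \ref{thm2} in Section \ref{S4}. No result of \cite{AI} is used.

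\section{Preliminaries}\label{S2}

We write $|u|_{r}$ for the norm of $L^{r}(\R^{N})$, $B_{r}$ for the open ball of radius $r$ centered at $0$, and $u^{+}=\max\{u,0\}$. Integrals without a domain are over $\R^{N}$. The letters $c,C$ denote positive constants.

\begin{theorem}[\cite{DPV}]\label{thmsob}
The space $C^{\infty}_{c}(\R^{N})$ is dense in $\W$, and
$$
S_{*}=\inf\big\{[u]^{p}/|u|_{\p}^{p}:\ 0\neq u\in L^{\p}(\R^{N})\big\}>0 .
$$
If $Q$ is a cube, then $W^{s,p}(Q)$ embeds compactly in $L^{r}(Q)$ for $1\leq r<\p$.
\end{theorem}

The next lemma is a standard form of the one of Lions \cite{Lions}.

\begin{lemma}\label{lemlions}
Let $\{v_{n}\}$ be bounded in $\W$, with $|v_{n}|_{q}\not\to0$. Then there are $z_{n}\in\R^{N}$ such that a subsequence of $\{v_{n}(\cdot+z_{n})\}$ has a nonzero weak limit.
\end{lemma}

\begin{proof}
Summing $|v_{n}|^{p}_{L^{q}(Q)}\leq C\|v_{n}\|^{p}_{W^{s,p}(Q)}$ over the unit lattice cubes gives $|v_{n}|_{q}^{q}\leq C\sup_{Q}|v_{n}|_{L^{q}(Q)}^{q-p}$. So $|v_{n}|_{L^{q}(Q_{n})}\geq c$ along a subsequence, for suitable cubes $Q_{n}$. Translate $Q_{n}$ to a fixed cube and use the compact embedding.
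\end{proof}

\begin{lemma}[\cite{BL}]\label{lemBL}
Let $1<r<\infty$, let $\{w_{n}\}$ be bounded in $L^{r}(\R^{k})$, and let $w_{n}\to w$ a.e. Then $w_{n}\rightharpoonup w$ in $L^{r}(\R^{k})$ and $\|w_{n}\|_{L^{r}}^{r}=\|w\|_{L^{r}}^{r}+\|w_{n}-w\|_{L^{r}}^{r}+o(1)$.
\end{lemma}

We also quote Ekeland's principle and the Ljusternik-Schnirelmann theorem.

\begin{theorem}[{\cite{Ek}, \cite[Theorem 5.20]{Wi}}]\label{thmLS}
Let $X$ be a Banach space and let $J:X\to[0,\infty]$ be continuous, and of class $C^{1}$ on the nonempty open set $\{J<\infty\}$.
\begin{itemize}
\item[$(i)$] If $J(u_{n})\to\inf J$, there are $\tilde u_{n}$ with $\|\tilde u_{n}-u_{n}\|\to0$, $J(\tilde u_{n})\to\inf J$ and $J'(\tilde u_{n})\to0$.
\item[$(ii)$] Let $d<b<\infty$, and suppose that every sequence with $J(u_{n})\leq b$ and $J'(u_{n})\to0$ has a convergent subsequence. Then $A=\{J\leq d\}$ contains at least $\cat_{A}(A)$ critical points of $J$.
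\end{itemize}
\end{theorem}

In \cite{Wi}, part $(ii)$ is stated for real-valued functionals on a $C^{2}$ hypersurface of a Banach space. To get the form above, view $X$ as a hyperplane of $X\times\R$ and replace $J$ by $\zeta\circ J$, where $\zeta$ is smooth, nondecreasing, equal to the identity up to $b$ and constant from $b+1$ on.

\smallskip
Our pointwise estimates rest on two observations. First, if $\mu>0$ and $D\subset\R^{N}$ has measure $|D|\leq\mu$, then
\begin{equation}\label{kernel}
\int_{\R^{N}\setminus D}\frac{dy}{|x-y|^{N+sp}}\geq c\,\mu^{-sp/N}\qquad\mbox{for all }x\in\R^{N},
\end{equation}
with $c=c(N,s,p)$. Indeed, at least half of the ball of measure $2\mu$ centered at $x$ lies outside $D$.

Second, let $u,v\in\W$, $a>0$ and $\phi=(u-v-a)^{+}$. Then $\phi\in\W\cap L^{1}(\R^{N})$, and in
\begin{equation}\label{mono}
\E(u,\phi)-\E(v,\phi)=\iint_{\R^{2N}}\frac{\big\{j(u(x)-u(y))-j(v(x)-v(y))\big\}(\phi(x)-\phi(y))}{|x-y|^{N+sp}}\,dx\,dy
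\end{equation}
the integrand is nonnegative. Indeed, the term in braces has the sign of $(u-v)(x)-(u-v)(y)$, and $\phi$ is a nondecreasing function of $u-v$. So we get a lower bound by keeping any set of pairs $(x,y)$.

\begin{lemma}\label{lembound}
For every $C_{0}>0$ there is $\eta>0$ with the following property. Let $0\leq u\in\W$ satisfy
\begin{equation}\label{sub}
\E(u,\phi)\leq C_{0}\int u^{\p-1}\phi\qquad\mbox{for all }\phi\in\W\mbox{ with }0\leq\phi\leq u .
\end{equation}
If $k>0$ and $\int_{\{u>k\}}u^{\p}\leq\eta$, then $u\leq2k$ a.e.
\end{lemma}

\begin{proof}
Take $v=0$ and $\phi=(u-2k)^{+}$ in \eqref{mono}, and keep the pairs with $u(x)>2k$ and $u(y)\leq u(x)/2$. For these pairs $\phi(y)\leq\phi(x)/2$, so the numerator is at least $2^{-p}u(x)^{p-1}\phi(x)$. If $u(x)>2k$, Chebyshev's inequality gives
$$
|\{y:u(y)>u(x)/2\}|\leq\eta\,(2/u(x))^{\p}.
$$
Since $\p\cdot sp/N=\p-p$, it follows from \eqref{kernel} and \eqref{sub} that
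$$
c\,\eta^{-sp/N}\int u^{\p-1}\phi\leq\E(u,\phi)\leq C_{0}\int u^{\p-1}\phi<\infty ,
$$
with $c=c(N,s,p)$. Hence $\phi=0$ as soon as $c\,\eta^{-sp/N}>C_{0}$.
\end{proof}

\begin{lemma}\label{lemsmall}
For all $k,L>0$ there is $\eta>0$ with the following property. Let $u,v\in\W$ and $\phi=(u-v-2k)^{+}$ satisfy
$$
0\leq u\leq L,\qquad\E(u,\phi)-\E(v,\phi)\leq L\int\phi,\qquad|\{u-v>k\}|\leq\eta .
$$
Then $u\leq v+2k$ a.e.
\end{lemma}

\begin{proof}
In \eqref{mono} keep the pairs with $\phi(x)>0$ and $(u-v)(y)\leq k$. For these pairs $\phi(y)=0$ and $v(x)-v(y)\leq u(x)-u(y)-k$. So the term in braces is at least $\kappa=\min_{|t|\leq L}(j(t)-j(t-k))>0$. By \eqref{kernel} we get $c\kappa\,\eta^{-sp/N}\int\phi\leq L\int\phi$, and $\phi=0$ if $\eta$ is small.
\end{proof}

\section{Subcritical case}\label{S3}

\subsection{Functional setting}
In this section $g=f$ and $G(t)=\int_{0}^{t}g$. The new letter is a reminder that, except in Lemma \ref{lemnv}, we use only the following facts: $g$ satisfies $(f_{1})$, $(f_{4})$, $(f_{5})$ and, for some $C_{0}>0$,
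\begin{equation}\label{growth}
0\leq g(t)\leq\frac{V_{0}}{2}|t|^{p-1}+C_{0}|t|^{\p-1}\qquad\mbox{for all }t\in\R .
\end{equation}

For $\e>0$ let $V_{\e}(x)=V(\e x)$; for $\e=0$ the symbol $V_{\e}$ means the constant $V_{0}$. For $\e\geq0$ put
$$
\|u\|_{\e}^{p}=[u]^{p}+\int V_{\e}|u|^{p},\qquad\I_{\e}(u)=\frac1p\|u\|_{\e}^{p}-\int G(u).
$$
The Banach space $\h=\{u\in\W:\|u\|_{\e}<\infty\}$ is reflexive, and $\I_{\e}\in C^{1}(\h)$ by \eqref{growth}. Testing with $\min\{u,0\}$ shows that a critical point $u$ of $\I_{\e}$ is nonnegative. If $\e>0$, then $u(\cdot/\e)$ is a weak solution of the equation in \eqref{P}. With $\alpha=\frac1p-\frac1\vartheta>0$ we have
\begin{equation}\label{AR}
\I_{\e}(u)-\frac1\vartheta\langle\I_{\e}'(u),u\rangle=\alpha\|u\|_{\e}^{p}+\int\Big(\frac1\vartheta g(u)u-G(u)\Big),
\end{equation}
where the last integrand is nonnegative.

For $u\neq0$ define
$$
\Psi_{\e}(u)=\sup_{t>0}\I_{\e}(tu),\qquad\J_{\e}(u)=\Psi_{\e}(u)+(\log\|u\|_{\e})^{2},
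$$
and let $\J_{\e}(0)=\infty$. The function $\Psi_{\e}$ is constant on rays, and the logarithmic term selects one point on each ray. This lets us work in the Banach space, without a constraint. Put
$$
c_{0}=\inf\Psi_{0}=\inf\J_{0}.
$$
By \eqref{growth}, $\I_{\e}(u)\geq\I_{0}(u)\geq\frac{1}{2p}\|u\|_{0}^{p}-C\|u\|_{0}^{\p}$. Therefore $\J_{\e}\geq\Psi_{\e}\geq c_{0}>0$.

\begin{lemma}\label{lemray}
Let $\e\geq0$.
\begin{itemize}
\item[$(i)$] If $u^{+}\neq0$, then $t\mapsto\I_{\e}(tu)$ has exactly one critical point $t_{u}>0$, which is its maximum point. The function $m_{\e}(u)=t_{u}u$ satisfies
\begin{equation}\label{size}
pc_{0}\leq\|m_{\e}(u)\|_{\e}^{p}\leq\alpha^{-1}\Psi_{\e}(u).
\end{equation}
\item[$(ii)$] $\J_{\e}:\h\to[0,\infty]$ is continuous, and it is $C^{1}$ on $\{\J_{\e}<\infty\}=\{u:u^{+}\neq0\}$.
\item[$(iii)$] If $\J_{\e}(u_{n})$ is bounded and $\J_{\e}'(u_{n})\to0$, then $\|u_{n}\|_{\e}\to1$, the numbers $t_{u_{n}}$ stay in a compact subset of $(0,\infty)$, and $\I_{\e}'(m_{\e}(u_{n}))\to0$.
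\end{itemize}
In particular, the critical points of $\J_{\e}$ have norm one, and $m_{\e}$ maps them injectively to nonzero critical points of $\I_{\e}$.
\end{lemma}

\begin{proof}
The treatment of $\Psi_{\e}$ is that of \cite{SW}.

$(i)$ The quantity
\begin{equation}\label{ray}
t^{1-p}\langle\I_{\e}'(tu),u\rangle=\|u\|_{\e}^{p}-\int_{\{u>0\}}\frac{g(tu)}{(tu)^{p-1}}\,u^{p}
\end{equation}
is strictly decreasing in $t$ by $(f_{5})$, and positive for small $t$ by \eqref{growth}. It tends to $-\infty$, because $(f_{4})$ gives $g(t)\geq ct^{\vartheta-1}$ for $t\geq1$. So it has exactly one zero $t_{u}$. The first bound in \eqref{size} follows from $G\geq0$, and the second from \eqref{AR}.

$(ii)$ The signs of \eqref{ray} at two fixed points on either side of $t_{u}$ persist under small changes of $u$. Hence $u\mapsto t_{u}$ is continuous. For $v$ near $u$,
$$
\I_{\e}(t_{u}v)-\I_{\e}(t_{u}u)\leq\Psi_{\e}(v)-\Psi_{\e}(u)\leq\I_{\e}(t_{v}v)-\I_{\e}(t_{v}u).
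$$
Applying the mean value theorem to both bounds, we see that $\Psi_{\e}$ is $C^{1}$ on the open set $\{u^{+}\neq0\}$, with $\Psi_{\e}'(u)=t_{u}\I_{\e}'(t_{u}u)$. If $u\neq0$ and $u^{+}=0$, then $\Psi_{\e}(u)=\infty$, and $\Psi_{\e}$ is continuous at $u$ because it is lower semicontinuous. Continuity of $\J_{\e}$ at $0$ is due to the logarithm.

$(iii)$ Since $\Psi_{\e}$ is constant on rays, $\langle\J_{\e}'(u_{n}),u_{n}\rangle=2\log\|u_{n}\|_{\e}$. The sequence $\{u_{n}\}$ is bounded, so $\|u_{n}\|_{\e}\to1$. Thus the derivative of the logarithmic term tends to zero, and so does $\Psi_{\e}'(u_{n})$. The rest follows from \eqref{size} and the formula for $\Psi_{\e}'$. For the final assertion, take a constant sequence.
\end{proof}

The following lemma is the source of all strong convergence in the paper.

\begin{lemma}\label{lemcomp}
There is $h_{0}>0$ such that the following holds for every $\e\geq0$. If $u_{n}\rightharpoonup u\neq0$ in $\h$, $\I_{\e}'(u_{n})\to0$ and $\limsup\I_{\e}(u_{n})\leq c_{0}+h_{0}$, then $u_{n}\to u$ in $\h$ along a subsequence.
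\end{lemma}

\begin{proof}
We may assume that $u_{n}\to u$ a.e. and that $\ell=\lim\|u_{n}-u\|_{\e}^{p}$ exists. Lemma \ref{lemBL}, applied to $(u_{n}(x)-u_{n}(y))|x-y|^{-(N+sp)/p}$ and to $V_{\e}^{1/p}u_{n}$, gives $\|u_{n}\|_{\e}^{p}\to\|u\|_{\e}^{p}+\ell$.

By the same lemma, the images of these two sequences under $j$ converge weakly in $L^{p/(p-1)}$. Moreover, by \eqref{growth}, $g$ is a sum of two continuous functions bounded by $C|t|^{p-1}$ and by $C|t|^{\p-1}$, so $\int g(u_{n})\phi\to\int g(u)\phi$ for $\phi\in\h$. Hence $\I_{\e}'(u)=0$. As $u\neq0$, we have $u^{+}\neq0$, $t_{u}=1$ and $\I_{\e}(u)=\Psi_{\e}(u)\geq c_{0}$. Fatou's lemma in \eqref{AR} now gives
$$
c_{0}+h_{0}\geq\I_{\e}(u)+\alpha\ell\geq c_{0}+\alpha\ell,\qquad\mbox{so that }\ \ell\leq h_{0}/\alpha .
$$

Next, $\langle\I_{\e}'(u_{n}),u_{n}\rangle\to0=\langle\I_{\e}'(u),u\rangle$ means that $\int(g(u_{n})u_{n}-g(u)u)\to\ell$. Put $P(t)=\frac{V_{0}}{2}|t|^{p}+C_{0}|t|^{\p}$. Fatou's lemma for $P(u_{n})-g(u_{n})u_{n}\geq0$, Lemma \ref{lemBL} and the Sobolev inequality yield, in this order,
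$$
\ell\leq\liminf_{n\to\infty}\int\big(P(u_{n})-P(u)\big)=\liminf_{n\to\infty}\int P(u_{n}-u)\leq\frac{\ell}{2}+C_{0}\Big(\frac{\ell}{S_{*}}\Big)^{\p/p}.
$$
Since $\p>p$ and $\ell\leq h_{0}/\alpha$, this forces $\ell=0$ if $h_{0}$ is small, independently of $\e$.
\end{proof}

\subsection{The autonomous problem}
Subcritical growth enters only through the next lemma.

\begin{lemma}\label{lemnv}
If $\Psi_{0}(u_{n})\to c_{0}$ and $v_{n}=m_{0}(u_{n})$, then $|v_{n}|_{q}\not\to0$.
\end{lemma}

\begin{proof}
By \eqref{size}, $\{v_{n}\}$ is bounded. By $(f_{1})$--$(f_{3})$, for each $\xi>0$ we have $|f(t)t|\leq\xi|t|^{p}+C_{\xi}|t|^{q}$. So $|v_{n}|_{q}\to0$ would imply $\int f(v_{n})v_{n}\to0$. But $\int f(v_{n})v_{n}=\|v_{n}\|_{0}^{p}\geq pc_{0}$.
\end{proof}

\begin{lemma}\label{lemaut}
If $\J_{0}(u_{n})\to c_{0}$, then there are $z_{n}\in\R^{N}$ such that a subsequence of $\{u_{n}(\cdot+z_{n})\}$ converges in $\W$ to a nonzero function. Moreover, $\I_{0}$ has a nonzero critical point $\omega$.
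\end{lemma}

\begin{proof}
By Theorem \ref{thmLS}$(i)$ we may assume that $\J_{0}'(u_{n})\to0$. By Lemma \ref{lemray}, the sequence $v_{n}=m_{0}(u_{n})$ is bounded, $\I_{0}(v_{n})\to c_{0}$ and $\I_{0}'(v_{n})\to0$. Lemmas \ref{lemnv} and \ref{lemlions} give $v_{n}(\cdot+z_{n})\rightharpoonup\omega\neq0$ along a subsequence. Since $\I_{0}$ is translation invariant, Lemma \ref{lemcomp} makes the convergence strong along a further subsequence, and $\I_{0}'(\omega)=0$. Finally, $u_{n}=v_{n}/t_{u_{n}}$, and $t_{u_{n}}$ stays in a compact subset of $(0,\infty)$.
\end{proof}

\subsection{Multiple solutions}
We first compare $\Psi_{\e}$ with $\Psi_{0}$.

\begin{lemma}\label{lemratio}
Let $0\neq u\in\h$ and $\rho=\|u\|_{\e}^{p}/\|u\|_{0}^{p}\geq1$. Then
$$
\rho\,\Psi_{0}(u)\leq\Psi_{\e}(u)\leq\rho^{\vartheta/(\vartheta-p)}\,\Psi_{0}(u).
$$
\end{lemma}

\begin{proof}
Since $G\geq0$, we have $\I_{\e}(tu)\geq\rho\,\I_{0}(tu)$. Let $\sigma=\rho^{1/(\vartheta-p)}\geq1$. By $(f_{4})$, $G(\sigma t)\geq\sigma^{\vartheta}G(t)$, and so $\I_{\e}(\sigma tu)\leq\sigma^{\vartheta}\I_{0}(tu)$. Take the supremum over $t>0$ in both inequalities.
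\end{proof}

\begin{proposition}\label{proploc}
Let $\e_{n}\to0^{+}$ and $\J_{\e_{n}}(u_{n})\to c_{0}$. Then there are $z_{n}\in\R^{N}$ such that, along a subsequence,
$$
u_{n}(\cdot+z_{n})\to v\neq0\ \mbox{ in }\W\qquad\mbox{and}\qquad\e_{n}z_{n}\to y\in M .
$$
\end{proposition}

\begin{proof}
Since $\Psi_{\e_{n}}\geq c_{0}$, we have $\|u_{n}\|_{\e_{n}}\to1$ and $\Psi_{\e_{n}}(u_{n})\to c_{0}$. The lower bound in Lemma \ref{lemratio} then gives $\|u_{n}\|_{0}\to1$ and $\Psi_{0}(u_{n})\to c_{0}$. So Lemma \ref{lemaut} provides $z_{n}$ and $v$. Furthermore,
$$
\int\big(V(\e_{n}x+\e_{n}z_{n})-V_{0}\big)|u_{n}(x+z_{n})|^{p}\,dx=\|u_{n}\|_{\e_{n}}^{p}-\|u_{n}\|_{0}^{p}\to0 .
$$
Along a subsequence, the nonnegative integrand tends to $0$ a.e. and $u_{n}(\cdot+z_{n})\to v$ a.e. As $v\neq0$, there is a point $x$ with $V(\e_{n}x+\e_{n}z_{n})\to V_{0}$. By $(V)$, the sequence $\{\e_{n}z_{n}\}$ is bounded and its limit points lie in $M$.
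\end{proof}

Fix $\delta>0$. Choose $R$ with $M_{\delta}\subset B_{R}$, and a bounded continuous map $\chi:\R^{N}\to\R^{N}$ equal to the identity on $B_{R}$. The barycenter
$$
\beta_{\e}(u)=|u|_{p}^{-p}\int\chi(\e x)|u(x)|^{p}\,dx
$$
is continuous on $\h\setminus\{0\}$.

\begin{lemma}\label{lemPS}
There is $h>0$ such that, for $0<\e<h$, the map $\beta_{\e}$ sends $\{\J_{\e}\leq c_{0}+h\}$ into $M_{\delta}$, and every sequence in this set with $\J_{\e}'(u_{n})\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Along the subsequence in Proposition \ref{proploc}, a translation by $z_{n}$ and dominated convergence give $\beta_{\e_{n}}(u_{n})\to y\in M$ and $\int_{B_{R/\e_{n}}}|u_{n}|^{p}\to|v|_{p}^{p}>0$. Arguing by contradiction, we therefore find $h\in(0,h_{0}]$ such that
$$
\beta_{\e}(u)\in M_{\delta}\quad\mbox{and}\quad\int_{B_{R/\e}}|u|^{p}\geq h\qquad\mbox{whenever }0<\e<h\mbox{ and }\J_{\e}(u)\leq c_{0}+h .
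$$
Now fix $\e\in(0,h)$, and let $\J_{\e}(u_{n})\leq c_{0}+h$ and $\J_{\e}'(u_{n})\to0$. By Lemma \ref{lemray}$(iii)$ we may assume that $u_{n}\rightharpoonup u$ and $t_{u_{n}}\to t>0$. The integral bound and the local compact embedding show that $u\neq0$. So Lemma \ref{lemcomp} applies to $m_{\e}(u_{n})\rightharpoonup tu$, and $u_{n}\to u$ along a subsequence.
\end{proof}

\begin{proposition}\label{propmult}
There are numbers $d_{\e}$, with $d_{\e}\to c_{0}$ as $\e\to0$, such that for all small $\e>0$ the set $A_{\e}=\{\J_{\e}\leq d_{\e}\}$ contains at least $\cat_{M_{\delta}}(M)$ critical points of $\J_{\e}$.
\end{proposition}

\begin{proof}
By density and the continuity of $\J_{0}$, we can choose $w_{\e}\in C_{c}^{\infty}(B_{1/\sqrt\e})$ with $\J_{0}(w_{\e})\to c_{0}$ as $\e\to0$. Define a continuous map $\Phi_{\e}:M\to\h$ and the level $d_{\e}$ by
$$
\Phi_{\e}(y)=w_{\e}(\cdot-y/\e),\qquad d_{\e}=\max_{y\in M}\J_{\e}(\Phi_{\e}(y)).
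$$
On the support of $\Phi_{\e}(y)$ we have $|\e x-y|\leq\sqrt\e$. Hence the ratio $\rho$ of $\Phi_{\e}(y)$ is at most $\max_{M_{\sqrt\e}}V/V_{0}$, which tends to $1$. By Lemma \ref{lemratio}, $d_{\e}\to c_{0}$.

Let $\e<h$ be so small that $d_{\e}<c_{0}+h$ and $\sqrt\e\leq\delta$. By Lemma \ref{lemPS} and Theorem \ref{thmLS}$(ii)$, the set $A_{\e}$ contains at least $\cat_{A_{\e}}(A_{\e})$ critical points, and we have continuous maps
$$
M\xrightarrow{\ \Phi_{\e}\ }A_{\e}\xrightarrow{\ \beta_{\e}\ }M_{\delta}.
$$
The point $\beta_{\e}(\Phi_{\e}(y))$ is an average of points of the ball $\{x:|x-y|\leq\delta\}\subset M_{\delta}$, so it lies in that ball. Thus $\beta_{\e}\circ\Phi_{\e}$ is homotopic in $M_{\delta}$, along segments, to the inclusion of $M$. It follows that if closed sets $K_{i}$ cover $A_{\e}$ and are contractible in $A_{\e}$, then the closed sets $\Phi_{\e}^{-1}(K_{i})$ cover $M$ and are contractible in $M_{\delta}$. Therefore $\cat_{A_{\e}}(A_{\e})\geq\cat_{M_{\delta}}(M)$.
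\end{proof}

\subsection{Positivity and concentration of the solutions}
Let $\Sol$ be the set of all translates of nonzero critical points of the functionals $\I_{\e}$, $\e\geq0$. Each $u\in\Sol$ is nonnegative. There is a continuous potential $Z\geq V_{0}$, a translate of $V_{\e}$, such that $\int Zu^{p}<\infty$ and
\begin{equation}\label{eqZ}
\E(u,\phi)=\int\big(g(u)-Zu^{p-1}\big)\phi\qquad\mbox{for all }\phi\in\W\mbox{ with }\int Z|\phi|^{p}<\infty .
\end{equation}
By \eqref{growth}, every $u\in\Sol$ satisfies \eqref{sub}, with the same constant $C_{0}$.

\begin{proposition}\label{propreg}
$(i)$ If $\{u_{n}\}\subset\Sol$ converges in $\W$, then $\sup_{n}|u_{n}|_{L^{\infty}(\R^{N}\setminus B_{r})}\to0$ as $r\to\infty$.

$(ii)$ Every $u\in\Sol$ has a representative that is continuous, positive everywhere, and tends to zero at infinity.
\end{proposition}

\begin{proof}
\emph{Step 1: boundedness.} A sequence as in $(i)$ converges in $L^{\p}(\R^{N})$, so $\sup_{n}\int_{\{u_{n}>k\}}u_{n}^{\p}\to0$ as $k\to\infty$. By Lemma \ref{lembound}, $K=\sup_{n}|u_{n}|_{\infty}$ is finite. In particular, each $u\in\Sol$ is bounded.

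\emph{Step 2: $u\in\Sol$ is uniformly continuous if $Z$ is constant, or if all the sets $\{u>k\}$, $k>0$, are bounded up to null sets.} Fix $k>0$. For $|z|\leq1$ let $u_{z}=u(\cdot+z)\in\Sol$ and $\phi=(u_{z}-u-2k)^{+}$. In both cases $Z$ is essentially bounded on $\{\phi>0\}\subset\{u_{z}>2k\}$, uniformly in $z$. So \eqref{sub} for $u_{z}$ and \eqref{eqZ} for $u$ give
$$
\E(u_{z},\phi)-\E(u,\phi)\leq\int\big(C_{0}u_{z}^{\p-1}+Zu^{p-1}\big)\phi\leq L\int\phi ,
$$
with $L\geq|u|_{\infty}$ independent of $z$. Also $|\{u_{z}-u>k\}|\leq k^{-p}|u_{z}-u|_{p}^{p}\to0$ as $z\to0$. By Lemma \ref{lemsmall}, $u_{z}-u\leq2k$ a.e. for all small $z$. Using also $-z$, we obtain $|u_{z}-u|_{\infty}\to0$ as $z\to0$. Hence the mollifications of $u$ converge uniformly, which proves the claim.

\emph{Step 3: a barrier.} By Steps 1 and 2, the function $\omega$ of Lemma \ref{lemaut} is bounded and uniformly continuous. Being in $L^{p}(\R^{N})$, it tends to zero at infinity. By \eqref{eqZ}, $|\E(\omega,\phi)|\leq C|\phi|_{1}$. Translating and dilating $\omega$, and multiplying it by a constant, we get a continuous function $0\leq\psi\in\W$ that tends to zero at infinity and satisfies $\psi\geq1$ on $B_{1}$. By scaling, $\psi_{r}=\psi(\cdot/r)$ obeys
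\begin{equation}\label{barrier}
|\E(\psi_{r},\phi)|\leq Cr^{-sp}|\phi|_{1}\qquad\mbox{for all }\phi\in\W\cap L^{1}(\R^{N}).
\end{equation}

\emph{Step 4: proof of $(i)$.} Fix $k>0$. For $r\geq1$ let $\phi=(u_{n}-K\psi_{r}-2k)^{+}$, so that $0\leq\phi\leq u_{n}$. By \eqref{sub} and \eqref{barrier}, $\E(u_{n},\phi)-\E(K\psi_{r},\phi)\leq L\int\phi$, with $L\geq K$ independent of $n$ and $r$. Since $u_{n}\leq K\psi_{r}$ on $B_{r}$,
$$
|\{u_{n}-K\psi_{r}>k\}|\leq k^{-p}\int_{\R^{N}\setminus B_{r}}u_{n}^{p}\to0\qquad\mbox{as }r\to\infty,\mbox{ uniformly in }n .
$$
Lemma \ref{lemsmall} gives one $r$ such that $u_{n}\leq K\psi_{r}+2k$ for all $n$. So $u_{n}\leq3k$ outside a ball independent of $n$, and $(i)$ follows. Applying $(i)$ to a constant sequence, and then Step 2, we see that each $u\in\Sol$ is continuous and tends to zero at infinity.

\emph{Step 5: positivity.} Suppose that $u\in\Sol$ vanishes at a point, which we may take to be $0$. For $\tau>0$ let $\phi=(\tau\psi-u-\tau/2)^{+}$. Then $\phi(0)>0$, so $\int\phi>0$. The set $\{\phi>0\}$ lies in the bounded set $D=\{\psi>1/2\}$, and $u\leq\tau|\psi|_{\infty}$ on $\{\phi>0\}$. So \eqref{barrier} and \eqref{eqZ} give
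$$
\E(\tau\psi,\phi)-\E(u,\phi)\leq C\tau^{p-1}\int\phi ,
$$
with $C$ independent of $\tau$. On the other hand, $u\geq2k$ on some ball $B$, for some $k>0$. Let $\tau|\psi|_{\infty}\leq k/2$. In \eqref{mono}, written for $\tau\psi$ and $u$, keep the pairs with $\phi(x)>0$ and $y\in B$. For these pairs $\phi(y)=0$, the term in braces is at least $k^{p-1}-(k/2)^{p-1}$, and $|x-y|\leq\operatorname{diam}(D\cup B)$. Hence $\E(\tau\psi,\phi)-\E(u,\phi)\geq c\int\phi$, with $c$ independent of $\tau$. This is a contradiction for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the functions $m_{\e}(u)(\cdot/\e)$, where $u\in A_{\e}$ is a critical point of $\J_{\e}$. By Proposition \ref{propmult} and Lemma \ref{lemray}, for small $\e$ there are at least $\cat_{M_{\delta}}(M)$ of them. By Proposition \ref{propreg}$(ii)$, they are continuous positive solutions of \eqref{P} that tend to zero at infinity. In particular, they attain their maxima.

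Let $\e_{n}\to0$, let $u_{n}\in A_{\e_{n}}$ be critical points, and let $x_{n}$ be a maximum point of $m_{\e_{n}}(u_{n})(\cdot/\e_{n})$. Proposition \ref{proploc} applies, because $d_{\e_{n}}\to c_{0}$. By \eqref{size}, the numbers $t_{u_{n}}=\|m_{\e_{n}}(u_{n})\|_{\e_{n}}$ stay in a compact subset of $(0,\infty)$. So, along a subsequence, $\e_{n}z_{n}\to y\in M$, and the functions $v_{n}=m_{\e_{n}}(u_{n})(\cdot+z_{n})\in\Sol$ converge in $\W$ to a nonzero limit. Hence $\liminf\max v_{n}>0$. By Proposition \ref{propreg}$(i)$, the maximum points $x_{n}/\e_{n}-z_{n}$ of $v_{n}$ are bounded. Thus $x_{n}\to y$ and $V(x_{n})\to V_{0}$. Since the original sequence was arbitrary, the theorem follows.
\end{proof}

\section{Critical case}\label{S4}

\subsection{Functional setting}
Under the hypotheses of Theorem \ref{thm2}, let
$$
g(t)=f(t)+(t^{+})^{\p-1}.
$$
This function satisfies \eqref{growth}, $(f_{1})$, $(f_{5})$, and $(f_{4})$ with $\min\{\vartheta,\p\}$ in place of $\vartheta$. We keep the notation of Section \ref{S3}. Critical points of $\I_{\e}$ are nonnegative, so after rescaling they solve the equation in \eqref{Pc}. Only Lemma \ref{lemnv} needs a new proof.

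\subsection{The autonomous critical problem}
We quote the following result.

\begin{theorem}[\cite{BMS}]\label{thmBMS}
The infimum $S_{*}$ is attained by a function $U$ with $0<U(x)\leq C(1+|x|)^{-\frac{N-sp}{p-1}}$.
\end{theorem}

\begin{lemma}\label{lemlevel}
We have $c_{0}<\frac{s}{N}\Sigma$, where $\Sigma=S_{*}^{N/(sp)}$.
\end{lemma}

\begin{proof}
Multiply $U$ by a constant so that $[U]^{p}=|U|_{\p}^{\p}=\Sigma$. By Theorem \ref{thmBMS}, $\int U^{r}<\infty$ for $r>\frac{N(p-1)}{N-sp}$. This covers $r=\p-1$ and, since $N\geq sp^{2}$, every $r>p$. Let $\gamma=\frac{\p-q_{1}}{\p-p}\in(0,1)$ and fix $0<\eta<1-\gamma$. For small $\tau>0$ put
$$
w(x)=\sigma^{-\frac{N-sp}{p}}\big(U(x/\sigma)-\tau\big)^{+},\qquad\sigma=\tau^{1/(sp)}.
$$
Then $[w]\leq[U]$ and $|w|_{r}^{r}=\tau^{\frac{\p-r}{\p-p}}|(U-\tau)^{+}|_{r}^{r}$. Pointwise, we have
$$
((U-\tau)^{+})^{p}\leq\tau^{-\eta}U^{p+\eta}\qquad\mbox{and}\qquad((U-\tau)^{+})^{\p}\geq U^{\p}-\p\,\tau\,U^{\p-1}.
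$$
Consequently
$$
\|w\|_{0}^{p}\leq\Sigma+C\tau^{1-\eta},\qquad|w|_{\p}^{\p}\geq\Sigma-C\tau,\qquad|w|_{q_{1}}^{q_{1}}\geq c\,\tau^{\gamma}.
$$
Write $m_{0}(w)=tw$. We have $t^{p}\|w\|_{0}^{p}\geq pc_{0}$ by \eqref{size}, and $t^{p}\|w\|_{0}^{p}=\int g(tw)tw\geq t^{\p}|w|_{\p}^{\p}$. So $t$ stays in a compact subset of $(0,\infty)$ as $\tau\to0$. By $(f'_{6})$,
$$
c_{0}\leq\I_{0}(tw)\leq\Big(\frac{t^{p}}{p}-\frac{t^{\p}}{\p}\Big)\Sigma+C\tau^{1-\eta}-c\,\tau^{\gamma}\leq\frac{s}{N}\Sigma+C\tau^{1-\eta}-c\,\tau^{\gamma}.
$$
Since $\gamma<1-\eta$, the claim follows by taking $\tau$ small.
\end{proof}

\subsection{Multiple solutions}

\begin{proof}[Proof of Theorem \ref{thm2}]
We check Lemma \ref{lemnv} for the present $g$. Let $\Psi_{0}(u_{n})\to c_{0}$ and $v_{n}=m_{0}(u_{n})$, and suppose that $|v_{n}|_{q}\to0$. As before, $\int f(v_{n})v_{n}\to0$, and then $\int F(v_{n})\to0$ by $(f_{4})$. By \eqref{size} we may assume that $\|v_{n}\|_{0}^{p}\to\ell>0$. From $\langle\I_{0}'(v_{n}),v_{n}\rangle=0$ we get $|v_{n}^{+}|_{\p}^{\p}\to\ell$. Hence $c_{0}=\lim\I_{0}(v_{n})=\frac{s}{N}\ell$. The Sobolev inequality gives $S_{*}\ell^{p/\p}\leq\ell$, that is, $\ell\geq\Sigma$. This contradicts Lemma \ref{lemlevel}.

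So Lemma \ref{lemnv} holds. The rest of Section \ref{S3} used only $(f_{1})$, $(f_{4})$, $(f_{5})$ and \eqref{growth} for $g$, and it therefore proves Theorem \ref{thm2}.
\end{proof}

\end{document}
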